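\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prp}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{fct}[thm]{\sc Fact}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\RC}[1]{\mathrm{RC}_{#1}}
\newcommand{\MOD}[1]{\mathbf{MOD}_{#1}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\subs}{\subseteq}

\begin{document}

\begin{center}
{\Large\sc Ramsey Choice Principles without Goldbach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Let $\RC n$ be the statement that each infinite set contains an infinite set
whose $n$-element subsets admit a choice function. Halbeisen, Plati and Shelah
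showed that, for $n\ge 2$, $\ZF$ proves $\RC m\Rightarrow\RC n$ exactly when
$m=n$ or $(m,n)=(2,4)$. Their argument relies on the ternary Goldbach
conjecture and on Bertrand's postulate. We give a short proof which uses
neither. The arithmetical part becomes a single induction based on division
with remainder, and the analysis of the permutation model becomes two
applications of amalgamation.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: Ramsey choice, permutation models,
Fra\"iss\'e limits, independence results\\
{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E35}, 03E25}
\end{quote}

\section{Introduction}

Write $[Y]^n$ for the set of $n$-element subsets of $Y$. The Ramsey Choice
principle $\RC n$ asserts that whenever $X$ is infinite, there is a choice
function on $[Y]^n$ for some infinite $Y\subs X$. These principles go back to
Montenegro~\cite{Mon}. Halbeisen and Tachtsis~\cite{HT} proved that $\RC m$ does
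not imply $\RC n$ if some prime divides $n$ but not $m$, and further
non-implications were found by Halbeisen and Schumacher~\cite{HS}. The
classification was completed by Halbeisen, Plati and Shelah~\cite{HPS}: for
$n\ge2$, the implication $\RC m\Rightarrow\RC n$ is a theorem of $\ZF$ only if
$m=n$ or $(m,n)=(2,4)$. (The value $n=1$ has to be left out, since $\RC 1$ is
trivially true. Throughout, $\ZF$ is assumed to be consistent.)

The proof in \cite{HPS} builds a permutation model $\MOD m$ of $\RC m$, shows
that $\RC n$ fails there if $n$ has a suitable partition, and then searches for
such partitions. The search takes five propositions, with several case
distinctions, and uses Bertrand's postulate and the ternary Goldbach conjecture
(Helfgott's theorem~\cite{Hel}).

We keep this plan. The model, the idea of matching part of a given set with a
set of atoms, and the condition on partitions are all taken from \cite{HPS};
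the first two have a precursor in \cite{HPSch}. Our main contribution is
Proposition~\ref{prp:descent}, which finds all the partitions at once by
reducing $m$ and $n-m$ modulo a prime that divides neither of them. We also
shorten the proof that $\RC m$ holds in $\MOD m$. In \cite{HPS} it depends on a
specially arranged enumeration of the atoms, whereas here it follows from
Lemma~\ref{lem:primitive}. Arguments like the one in that lemma are familiar
from the theory of homogeneous structures (compare \cite{MT} and
\cite[\S3.4]{JJ}). Beyond the basics of permutation models \cite[Ch.~4]{Jech},
we quote only Fra\"iss\'e's theorem and the transfer theorem of Pincus, which
is also used in \cite{HPS}.

The positive half of the classification is a counting argument due to Tarski
(see \cite[Ch.~7]{Jech} and \cite[Fact~1.1]{HPS}).

\begin{fct}\label{fct:24}
$\ZF$ proves $\RC 2\Rightarrow\RC 4$.
\end{fct}

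\begin{proof}
It suffices to turn a choice function $f$ on $[Y]^2$ into one on $[Y]^4$. Given
$z\in[Y]^4$, let $M$ consist of those points of $z$ which $f$ chooses least
often from the six pairs in $z$. As $4\nmid 6$, we have $1\le|M|\le3$. According
as $|M|$ is $1$, $2$ or $3$, choose the point of $M$, the point $f(M)$, or the
point of $z\setminus M$.
\end{proof}

\section{A permutation model for $\RC m$}

Fix $m\ge1$. A \emph{selector} is a set $B$ together with a choice function $t$
on $[B]^m$. We regard it as a structure with one $m$-ary relation, which holds
of $(x_1,\dots,x_m)$ if the $x_i$ are distinct and $t(\{x_1,\dots,x_m\})=x_1$.
Every subset of a selector is a selector. Two finite selectors which agree on
their (possibly empty) intersection can be amalgamated: take their union, and
choose arbitrarily from the $m$-element sets contained in neither. Hence
Fra\"iss\'e's theorem \cite[\S7.1]{Hod} gives the following.

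\begin{fct}\label{fct:fraisse}
There is a countably infinite selector $(A,\Sel)$ with these properties.
\begin{itemize}
\item[\rm(E)] If a finite selector $B$ has $E\subs A$ as a substructure, then
some embedding of $B$ into $A$ is the identity on $E$.
\item[\rm(H)] Every isomorphism between finite substructures of $A$ extends to
an automorphism of $A$.
\end{itemize}
\end{fct}

Take $A$ as the set of atoms of a model of $\ZFA$ with choice. For finite
$E\subs A$, let $\fix(E)$ be the group of automorphisms of $(A,\Sel)$ which fix
$E$ pointwise, and say that $E$ \emph{supports} $x$ if $\pi x=x$ for all
$\pi\in\fix(E)$. The permutation model $\MOD m$ consists of the objects which
hereditarily have finite supports. It contains $\Sel$, which is supported
by~$\emptyset$.

In the next two lemmas, $E\subs A$ is finite, $a\in A\setminus E$, and
$$O=\{\pi a:\pi\in\fix(E)\}.$$

\begin{lem}\label{lem:copy}
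Every finite selector $(N,t)$ has a copy inside $O$ all of whose automorphisms
extend to elements of\/ $\fix(E)$. In particular, $O$ is infinite.
\end{lem}

\begin{proof}
Take $N$ disjoint from $A$, and order $E$ linearly. We extend $t$ to
$[E\cup N]^m$. For each $b\in N$, define it on $[E\cup\{b\}]^m$ so that the map
$E\cup\{a\}\to E\cup\{b\}$ which fixes $E$ and sends $a$ to $b$ is an
isomorphism. Each remaining $m$-element set meets $E$ and has at least two
points in $N$; from it, choose its least point in $E$.

These rules treat all points of $N$ alike, so every automorphism of $N$,
extended by the identity on $E$, is an automorphism of $E\cup N$. By (E), we may
assume that $E\cup N$ is a substructure of $A$. By (H), each $b\in N$ then lies
in $O$, and each automorphism of $N$ extends to an element of $\fix(E)$.
\end{proof}

\begin{lem}\label{lem:primitive}
A function $h\in\MOD m$ with domain $O$ and support $E$ is injective or
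constant.
\end{lem}

\begin{proof}
Suppose that $h(b)=h(b')$ with $b\ne b'$. Since $E$ supports $h$,
\begin{equation}\label{eq:pair}
h(\pi b)=h(\pi b')\quad\text{for all }\pi\in\fix(E).
\end{equation}
Let $c,d\in O$ be distinct. Add a new point $e$ to the selector $E\cup\{c,d\}$
in such a way that the two maps on $E\cup\{b,b'\}$ which fix $E$ and send
$$(b,b')\mapsto(c,e),\qquad (b,b')\mapsto(d,e)$$
are embeddings. This is possible. On sets not containing $e$, both requirements
agree with $\Sel$, because $b,c,d$ lie in the same orbit. A set containing $e$
is subject to both requirements only if it lies in $E\cup\{e\}$, and there both
say that $e$ behaves like $b'$. From the remaining $m$-element sets, choose
arbitrarily.

By (E), we may assume that $e\in A$, and by (H), both maps extend to elements of
$\fix(E)$. Now \eqref{eq:pair} gives $h(c)=h(e)=h(d)$.
\end{proof}

\begin{thm}\label{thm:holds}
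$\RC m$ holds in $\MOD m$.
\end{thm}

\begin{proof}
Let $X\in\MOD m$ be infinite, with support $S$. If $S$ supports every element of
$X$, then it supports a well-ordering of $X$, and we choose from each set in
$[X]^m$ its least element. Otherwise, take $x\in X$ not supported by $S$. Adding
the atoms of a support of $x$ to $S$ one at a time, we find a finite
$E\supseteq S$ and an atom $a\notin E$ such that $E\cup\{a\}$ supports $x$ but
$E$ does not. The set
$$h=\{(\pi a,\pi x):\pi\in\fix(E)\}$$
is supported by $E$. It is a function on $O$ because $E\cup\{a\}$ supports $x$,
its values lie in $X$ because $E$ supports $X$, and it is not constant because
$E$ does not support $x$. By Lemmas~\ref{lem:copy} and~\ref{lem:primitive}, $h$
is a bijection from $O$ onto an infinite set $Y\subs X$. It carries $\Sel$ to a
choice function on $[Y]^m$.
\end{proof}

\section{When does $\RC n$ fail in $\MOD m$\,?}

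Call a partition of a finite set $N$ \emph{$m$-good} if all its blocks have at
least two elements and, for every $P\in[N]^m$, some block $C$ satisfies
\begin{equation}\label{eq:good}
\gcd\bigl(|C\cap P|,\,|C\setminus P|\bigr)=1.
\end{equation}
Note that \eqref{eq:good} forces $C\cap P\neq\emptyset$, as $|C|\ge2$. The
following criterion is a reformulation of \cite[Proposition~3.1]{HPS}.

\begin{prp}\label{prp:criterion}
If a set $N$ with $n\ge2$ elements has an $m$-good partition, then $\RC n$ fails
in $\MOD m$.
\end{prp}

\begin{proof}
Let $\sigma$ be a permutation of $N$ whose cycles are the blocks; it has no
fixed point. Let $P\in[N]^m$, and take a block $C$ as in \eqref{eq:good}. If a
power $\tau$ of $\sigma$ maps $P$ onto itself, then the common length of the
cycles of $\tau$ on $C$ divides both $|C\cap P|$ and $|C\setminus P|$, so $\tau$
is the identity on $C$. Thus $P$ contains a point $t(P)$ which is fixed by every
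such $\tau$. Pick this point for one $P$ in each $\langle\sigma\rangle$-orbit of
$[N]^m$, and put $t(\sigma^jP)=\sigma^j t(P)$. This is well defined, and makes
$N$ a selector with automorphism $\sigma$.

Suppose that $\MOD m$ contains an infinite $Y\subs A$ and a choice function $f$
on $[Y]^n$. Let $E$ support both, and take $a\in Y\setminus E$. The orbit of $a$
under $\fix(E)$ is contained in $Y$. So by Lemma~\ref{lem:copy}, we may assume
that $N\subs Y$ and that $\sigma$ extends to some $\pi\in\fix(E)$. Then
$\sigma(f(N))=\pi(f(N))=f(\pi N)=f(N)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:larger}
If $m>n\ge2$, then $\RC n$ fails in $\MOD m$.
\end{cor}

\begin{proof}
Here $[N]^m$ is empty, so the partition with a single block is $m$-good.
\end{proof}

We can now turn to the classification, which is \cite[Theorem~3.4]{HPS}.

\begin{thm}\label{thm:main}
Let $m\ge1$ and $n\ge2$. Then $\ZF$ proves $\RC m\Rightarrow\RC n$ if and only if
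$m=n$ or $(m,n)=(2,4)$.
\end{thm}

All the arithmetic needed is contained in the next proposition. The prime $p$ in
its proof is found by a variant of Euclid's argument for the infinitude of
primes.

\begin{prp}\label{prp:descent}
If $m,k\ge1$ and $(m,k)\ne(2,2)$, then every set $N$ with $m+k$ elements has an
$m$-good partition.
\end{prp}

\begin{proof}
We use induction on $m+k$. Passing to complements shows that a partition of $N$
is $m$-good if and only if it is $k$-good, so assume $m\le k$. If $\gcd(m,k)=1$,
a single block will do. Assume therefore that $\gcd(m,k)>1$, which implies
$k\ge3$.

Let $u\ge1$ be the product of the primes which divide $m$ but not $k$. Since $m$
and $k$ share a prime factor, $u\le m/2\le k/2$. Hence $k-u>1$, and $k-u$ has a
prime factor $p<k$. Every prime factor of $mk$ divides exactly one of $k$ and
$u$, so $p\nmid mk$. The remainders $m'$ and $k'$ of $m$ and $k$ modulo $p$ thus
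satisfy
$$1\le m'\le m\qquad\text{and}\qquad 1\le k'<k.$$
Choose $R\subs N$ and a partition of $R$ as follows.
\begin{itemize}
\item[(a)] If $(m',k')\neq(2,2)$, let $|R|=m'+k'$, and give $R$ an $m'$-good
partition, using the induction hypothesis.
\item[(b)] If $(m',k')=(2,2)$, let $R$ be a single block of size $p+4$. There is
room for it, since $m\ge2$ and $k\ge p+2$.
\end{itemize}
In both cases $|R|\equiv m+k\pmod p$, so we can divide $N\setminus R$ into blocks
of size $p$.

Let $P\in[N]^m$. If one of the blocks in $N\setminus R$ meets both $P$ and its
complement, then it satisfies \eqref{eq:good}, because $p$ is prime. If none
does, then
$$|R\cap P|\equiv m'\qquad\text{and}\qquad|R\setminus P|\equiv k'\pmod p.$$
In case (a), these two numbers are at least $m'$ and $k'$, respectively, and
their sum is $m'+k'$. So $|R\cap P|=m'$, and some block in $R$ satisfies
\eqref{eq:good}. In case (b), they are $2$ and $p+2$ in some order. As $p>m'=2$,
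the prime $p$ is odd, and $R$ itself satisfies \eqref{eq:good}.
\end{proof}

For example, starting from $(m,k)=(6,10)$ we reduce modulo $7$ to $(6,3)$ and
then modulo $5$ to $(1,3)$. This gives the $6$-good partition $16=7+5+4$.

It remains to pass from $\ZFA$ to $\ZF$. Put $\mathcal P^0(X)=X$ and
$\mathcal P^{j+1}(X)=\mathcal P^j(X)\cup\mathcal P(\mathcal P^j(X))$. Call a
formula $\varphi(X)$ \emph{boundable} if, for some fixed $j$, $\ZFA$ proves it
equivalent to its relativisation to $\mathcal P^j(X)$. We use the following
special case of Pincus's theorem on injectively boundable statements
(\cite[Theorem~3A3]{Pin}; see also \cite[Note~103]{HR}).

\begin{fct}\label{fct:pincus}
Let $\varphi$ and $\psi$ be boundable. If the statement ``every Dedekind-finite
set satisfies $\varphi$, and some set satisfies $\psi$'' is true in a permutation
model, then it is consistent with $\ZF$.
\end{fct}

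\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication is trivial for $m=n$, and is Fact~\ref{fct:24} for
$(m,n)=(2,4)$. Consider any other pair. By Theorem~\ref{thm:holds}, $\RC m$ holds
in $\MOD m$. On the other hand, $\RC n$ fails there: for $m>n$ by
Corollary~\ref{cor:larger}, and for $m<n$ by Propositions~\ref{prp:criterion}
and~\ref{prp:descent} with $k=n-m$.

Let $\varphi_r(X)$ say that $X$ is finite or has an infinite subset $Y$ with a
choice function on $[Y]^r$. This formula and its negation are boundable. A
Dedekind-infinite set has a countably infinite subset, and so satisfies
$\varphi_m$. Hence $\RC m$ is equivalent to the assertion that every
Dedekind-finite set satisfies $\varphi_m$. Fact~\ref{fct:pincus}, applied to
$\varphi_m$ and $\neg\varphi_n$, now shows that $\ZF+\RC m+\neg\RC n$ is
consistent.
\end{proof}

\end{document}
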